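\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\wV}{\widetilde{V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
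\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rH}{H}
\DeclareMathOperator{\rU}{U}

\title[Theta differentials and rational flags]
{Theta differentials and rational flags\\ on abelian $3$-folds of Picard type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manin's uniform bound for cyclic $\ell$-power isogenies of non-CM elliptic
curves was extended by Dimitrov and Ramakrishnan to abelian $3$-folds of Picard
type. We give a simpler proof of their theorem, in which Riemann's theta
function and Hermite's finiteness theorem take the place of the endoscopic
representation theory of $\rU(3)$.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

Let $k$ be a number field and $\ell$ a prime. A theorem of Manin \cite{manin}
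bounds, in terms of $k$ and $\ell$ alone, the order of a cyclic $\ell$-subgroup
stable under $\Gal_k=\Gal(\bar k/k)$ in a non-CM elliptic curve over $k$. For
one-parameter families of abelian varieties, uniformity of this kind is well
understood thanks to Cadoret and Tamagawa \cite{CT1,CT2} (see also \cite{JSX}).
Dimitrov and Ramakrishnan \cite{DR2} obtained it for the two-parameter families
carried by Picard modular surfaces. Our purpose is to give a simpler proof of
their result.

Throughout, $M\subset\C$ is an imaginary quadratic field of odd discriminant
$-D\ne-3$, with ring of integers $\cO_M$. The number field $k\subset\C$ contains
$M$, the prime $\ell$ is inert in $M$, and $\cO=\Z_\ell\otimes\cO_M$. As in
\cite[\S2.1]{DR2}, a principally polarized abelian $3$-fold $A$ over $k$ is of
\emph{Picard type} if it comes with an action of $\cO_M$, defined over $k$, on
which the Rosati involution is complex conjugation. A \emph{full flag} in
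$T_\ell A\simeq\cO^3$ is a nested pair of direct summands of ranks $1$ and $2$
over $\cO$. A full flag in $A[\ell^r]$ is the reduction of such a pair, and it
is \emph{$k$-rational} if $\Gal_k$ preserves both of its members.

\begin{theoremletter}[Dimitrov--Ramakrishnan]\label{thmA}
Let $S$ be a finite set of places of $M$. There is an integer $r=r(\ell,k,S)$
with the following property. If $A$ is of Picard type over $k$ and semi-stable
outside $S$, and if $A[\ell^r]$ has a $k$-rational full flag, then $A$ is of CM
type.
\end{theoremletter}

Semi-stability can be traded for the vanishing of one quadratic character. Let
$\fp$ be the prime of $M$ above a prime $p\mid D$. The group $\Gal_k$ acts on
$A[\fp]$ by orthogonal similitudes. Let $\varepsilon_{A,p}$ be the composition
of this action with
\[
\varepsilon_p:\mathrm{GO}(3,\F_p)\to\mathrm{PGO}(3,\F_p)\simeq\SO(3,\F_p)
\simeq\PGL(2,\F_p)\to\{\pm1\},
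\]
where the last map has kernel $\PSL(2,\F_p)$, and put
$\varepsilon_{A,D}=\prod_{p\mid D}\varepsilon_{A,p}$. The main theorem is the
following.

\begin{theoremletter}[Dimitrov--Ramakrishnan]\label{thmB}
There is an integer $r=r(\ell,k)$ with the following property. If $A$ is of
Picard type over $k$ with $\varepsilon_{A,D}=1$, and if $A[\ell^r]$ has a
$k$-rational full flag, then $A$ is of CM type.
\end{theoremletter}

Theorem~\ref{thmA} follows as in \cite{DR2}. At a semi-stable place prime to
$D$, inertia acts unipotently on $A[\fp]$ by \cite[Prop.~3.5]{SGA7}, hence
through a group of odd order, so $\varepsilon_{A,D}$ is unramified there. By
Hermite's theorem a single finite extension of $k$ kills all the characters
$\varepsilon_{A,D}$ in question, and one applies Theorem~\ref{thmB} over that
extension.

We keep the plan of \cite{DR2}, whose first two steps go back to \cite{DR1}. One
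shows that a suitable Picard modular surface has irregularity at least $3$. A
theorem of Faltings then confines its rational points to finitely many curves,
to which the work of Cadoret and Tamagawa applies. The difficulty is in the
first step, since no auxiliary level is available away from $\ell$ and the level
at $\ell$ is of type $\Gamma_0(\ell^r)$. In \cite{DR2} it is overcome by means
of Rogawski's multiplicity formula, root numbers of canonical Hecke characters,
and a detailed study of fixed vectors in local Arthur packets. That study
involves matrix coefficients, intertwining operators and exponential sums, and
depends on $D$ modulo $8$.

Our proof replaces these tools by three observations.

The first is that one need not work at level $\Gamma_0(\ell^r)$. A fixed power
of each character of $\Gal_k$ defined by a rational flag is unramified outside
$\ell$, so modulo $\ell^s$ it becomes trivial over a number field independent of
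$A$. Faltings' theorem holds over every number field. The torus in the level may
therefore be replaced by an arbitrarily small neighborhood of a \emph{finite}
subgroup. The unipotent part of the level is harmless, as conjugation contracts
it.

The second is that finite subgroups have fixed vectors for a general reason. Any
non-trivial smooth representation of $\SU(3)$ over $\Q_\ell$ on which the center
acts trivially will do, and there is no need to know which one it is. We
therefore require just one non-zero differential form fixed by the center, of
any level whatsoever at $\ell$.

The third is that such a form can be written down, using the gradient of a theta
function. A Gauss sum shows that its multiplier is exactly
$\prod_{p\mid D}\varepsilon_p$, which accounts for the hypothesis of
Theorem~\ref{thmB}.

The ingredients have a history. Holomorphic $1$-forms on ball quotients were
constructed from theta series by Kazhdan \cite{kazhdan} and Shimura
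\cite{shimura}. Specializing Riemann's theta function and reading off the
multiplier at a boundary point is the classical method found in \cite{eichler};
see \cite{CR} for hermitian theta series. The control of the ramification of
isogeny characters is familiar from Serre \cite{serre} and Mazur \cite{mazur},
and we describe characters of congruence subgroups as in the orbit method
\cite{howe}. The role of $\varepsilon_{A,D}$ was discovered in \cite{DR2}, where
it is credited to a suggestion of Gross.

The argument makes no distinction between values of $D$ or of $\ell$. It covers
all full flags, including those not attached to an isotropic line. It needs no
information on reflections or singular points, nor the Mumford--Tate conjecture.
Along curves we quote Cadoret and Tamagawa for points of bounded degree, where
\cite{DR2} quotes them for rational points. We do not recover the explicit
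levels at which \cite{DR2} proves the non-density of rational points, but these
do not enter Theorems~\ref{thmA} and~\ref{thmB}. Finally, a proof of the
Bombieri--Lang conjecture has recently been announced (see
\cite[\S1.4]{turcas}); no use is made of it here.

\section{Levels for theta differentials on the ball}\label{s:theta}

In this section we construct closed holomorphic $1$-forms on the ball and find
groups leaving three of them invariant.

Let $(L,h)$ be a self-dual hermitian $\cO_M$-lattice of signature $(2,1)$, with
$h$ antilinear in the first variable. Put $V=L\otimes\Q$ and let $\cH$ be the
ball of negative lines in $V_\R\simeq\C^3$. For $p\mid D$, the form $h$ makes
$L/\fp L$ a non-degenerate quadratic space over $\F_p$. On its special
orthogonal group $\varepsilon_p$ is the spinor norm, as that group has a single
character of order $2$. We put $\varepsilon=\prod_{p\mid D}\varepsilon_p$.

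We write $\e(t)=\exp(2\pi it)$, and $x^*$ for the conjugate transpose of $x$.
The number $\delta=i\sqrt D$ generates the different of $M$, and
$\delta\equiv1\pmod{2\cO_M}$.

\subsection{The ball inside the hermitian half-space}\label{ss:ball}

Being indefinite of dimension $3$, the space $V$ contains an isotropic line $I$.
Let $L_0$ be the self-dual lattice $(I^\perp\cap L)/(I\cap L)$ with the negative
definite form $-h$. Put $\wL=L\perp L_0$ and $\wV=\wL\otimes\Q$, and denote
their form again by $h$. Isometries of $V$ are extended to $\wV$ by the identity
on $L_0$.

The graph $P$ of $I^\perp\to I^\perp/I$ is an isotropic plane in $\wV$. Any
complement $\Lambda_1$ of $P\cap\wL$ in $\wL$ is in perfect duality with
$P\cap\wL$. Hence there is a linear map $\varphi:\Lambda_1\to P\cap\wL$ with
$h(\lambda,\varphi\lambda')=\frac{1+\delta}{2}h(\lambda,\lambda')$, and
$\Lambda=(1-\varphi)\Lambda_1$ is an isotropic complement. We can thus write the
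vectors of $\wV$ as pairs $v=(y,x)$ of columns in $M^2$, in such a way that
\[
h(v,v')=\delta(x^*y'-y^*x'),\qquad \wL=\Lambda^\vee\oplus\Lambda .
\]
Here $\Lambda^\vee$ is the $\Z$-dual of $\Lambda\subset M^2$ for the pairing
$x\cdot y=x^*y+y^*x$. We choose the basis $e_1,e_2$ of $M^2$ so that
$L_0\otimes\Q$ is spanned by a vector $v_0=(y_0,e_2)$. Then $u=(e_1,0)$ is an
isotropic vector of $V=v_0^\perp$.

The negative definite planes in $\wV_\R$ are the graphs $\{(Zx,x)\}$ of the
matrices in
\[
\cH_2=\{Z\in\mathrm{M}_2(\C)\mid (Z-Z^*)/2i>0\}.
\]
Adding $\C v_0$ to a negative line identifies $\cH$ with
$\{Z\in\cH_2\mid Ze_2=y_0\}$, on which $z=Ze_1\in\C^2$ is a global coordinate.

An element
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SU(\wV)$
sends $Z$ to $Z'=\gamma Z=(aZ+b)(cZ+d)^{-1}$. Putting $\alpha=a-Z'c$ and
$j=j(\gamma,Z)=\det(cZ+d)$, one has
\begin{equation}\label{eq:alpha}
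\alpha^{-1}=Zc^*+d^*,\qquad \det\alpha=j^{-1},\qquad
\rd Z'=\alpha\,\rd Z\,(cZ+d)^{-1}.
\end{equation}
The first identity follows from $cd^*=dc^*$ and $ad^*-bc^*=1$, the second from
$\left(\begin{smallmatrix}1&-Z'\\0&1\end{smallmatrix}\right)\gamma
\left(\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right)=
\left(\begin{smallmatrix}\alpha&0\\c&cZ+d\end{smallmatrix}\right)$,
and the third by differentiating $Z'(cZ+d)=aZ+b$.

\subsection{Review of theta series}

For $\Omega$ in the Siegel half-space of degree $g$ and $v=(y,x)\in\R^{2g}$, put
\[
\theta_v(\Omega)=\sum_{\eta\in x+\Z^g}
\e\left(\tfrac12{}^t\eta\,\Omega\,\eta+{}^t(\tfrac12x-\eta)\,y\right).
\]
This is $\e(\frac12{}^txw)\,\theta(w,\Omega)$, where $\theta$ is Riemann's theta
function and $w=\Omega x-y$. In this notation the functional equation
\cite[Ch.~II, (5.1)]{mumford} reads as follows. If
$\gamma=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d
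\end{smallmatrix}\right)\in\mathrm{Sp}(2g,\Z)$ preserves ${}^txy$ modulo $2$ on
$\Z^{2g}$, then
\begin{equation}\label{eq:riemann}
\theta_{\gamma v}(\gamma\Omega)=
\zeta_\gamma\det(\mathsf c\,\Omega+\mathsf d)^{1/2}\,\theta_v(\Omega),
\end{equation}
with an eighth root of unity $\zeta_\gamma$ independent of $v$ and $\Omega$.

For $Z\in\cH_2$ and $v=(y,x)\in\wV_\R$ we consider the series
\[
\vartheta_v(Z)=\sum_{\eta\in x+\Lambda}\phi_v(\eta)\,\e(\eta^*Z\eta),
\qquad\text{where }\phi_v(\eta)=\e\left((\tfrac12x-\eta)\cdot y\right).
\]

\begin{lemma}\label{lem:theta}
There is a character $\kappa$ of $\SU(\wL)$ such that
\begin{equation}\label{eq:theta}
\vartheta_{\gamma v}(\gamma Z)=\kappa(\gamma)\,j(\gamma,Z)\,\vartheta_v(Z).
\end{equation}
\end{lemma}

\begin{proof}
In dual $\Z$-bases of $\Lambda$ and $\Lambda^\vee$ we have
$\vartheta_v(Z)=\theta_v(\Omega)$, where $g=4$ and $\Omega$ is the matrix of the
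quadratic form $2\eta^*Z\eta$. The group $\SU(\wL)$ preserves the symplectic
form
\[
E(v,v')=\Tr\left(h(v,v')/\delta\right)=x\cdot y'-y\cdot x'.
\]
It also preserves $x\cdot y$ modulo $2$ on $\wL$, because there
$x^*y\in\delta^{-1}\cO_M$ and so
$x\cdot y=\Tr(x^*y)\equiv\Tr(\delta x^*y)=h(v,v)$. Thus \eqref{eq:riemann}
applies.

In the coordinates $(v,\bar v)$ on $\wV\otimes_\Q\C$, the element $\gamma$
becomes $\gamma\oplus\bar\gamma$ and $\Omega$ becomes the map $Z\oplus{}^tZ$.
Therefore $\gamma\Omega$ is block diagonal with first block $\gamma Z$, and
being symmetric it is the matrix attached to $\gamma Z$. Moreover
$\det(\mathsf c\,\Omega+\mathsf d)=\det(cZ+d)\det(\bar c\,{}^tZ+\bar d)=j^2$ by
\eqref{eq:alpha}. This gives \eqref{eq:theta}, and $\kappa$ is a character
because $j$ is a cocycle and $\vartheta_0\ne0$.
\end{proof}

\subsection{The multiplier via Gauss sums}

We extend $\varepsilon$ from $\SU(L)$ to $\SU(\wL)$ as the product of the spinor
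norms on the spaces $\wL/\fp\wL$.

\begin{prop}\label{prop:multiplier}
One has $\kappa=\varepsilon$.
\end{prop}

\begin{proof}
For $\gamma\in\SU(\wL)$ put $m=\det d$. Letting $Z\to0$ in
$\det(Zc^*+d^*)=\det(cZ+d)$ shows that $m$ is real, and
$d\Lambda\subset\Lambda$, so $m\in\Z$. Call $\gamma$ \emph{good} if $m$ is prime
to $D$.

We first check that the good elements generate $\SU(\wL)$. Modulo $\fp$, the
lattices $\Lambda$ and $\Lambda^\vee$ become transversal isotropic planes in a
quadratic space of dimension $4$. They lie in the same ruling, which is
preserved by $\SO$ and whose members are pairwise transversal. Hence $p\mid m$
exactly when $\gamma\Lambda\equiv\Lambda^\vee\pmod\fp$. Choose
$\lambda_1,\lambda_2\in\Lambda^\vee$ which are independent modulo every
$\fp\mid D$, and consider the good element
$\tau:v\mapsto v+h(\lambda_1,v)\lambda_2-h(\lambda_2,v)\lambda_1$. The planes
$\tau^n\Lambda$, for $0\leqslant n<p$, are distinct modulo $\fp$. By the Chinese
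Remainder Theorem $\gamma\tau^n$ is good for some $n$, as required.

Assume now that $\gamma$ is good. Modulo $\fp$ it is a product of two unipotent
isometries and of the isometry acting by $d$ on $\Lambda$ and contragrediently
on $\Lambda^\vee$. The latter has spinor norm $\det d$, so
$\varepsilon(\gamma)=\left(\frac mD\right)$.

To compute $\kappa(\gamma)$, consider the hermitian form
$Q(\xi)=\xi^*bd^{-1}\xi$. Since $b\Lambda\subset\Lambda^\vee$ and
$\delta^{-1}\cO_M\cap\Q=\Z$, it induces a quadratic form
$\Lambda/d\Lambda\to\Q/\Z$ on a group of order $m^2$. This form is
non-degenerate: if $\xi\in\Lambda$ and $bd^{-1}\xi\in\Lambda^\vee$, then
$\gamma(0,d^{-1}\xi)\in\wL$, whence $\xi\in d\Lambda$.

Take $v=0$ and $Z=it\mathbf 1_2$ in \eqref{eq:theta}, and let $t\to0^+$. As
$\gamma Z=bd^{-1}+(d^*)^{-1}Z(cZ+d)^{-1}$, the term of $\vartheta_0(\gamma Z)$
indexed by $\xi=d\eta$ is
\[
\e(Q(\xi))\exp\left(-2\pi t\,\eta^*(\mathbf 1_2+O(t))\eta\right).
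\]
When $\eta$ runs over a coset of $\Lambda$, the sum of the second factors is
asymptotic to $\vartheta_0(Z)$, since after scaling by $t^2$ both are Riemann
sums for the same Gaussian integral. Therefore
\[
\kappa(\gamma)\,m=\sum_{\xi\in\Lambda/d\Lambda}\e(Q(\xi))=\prod_{q\mid m}\cG_q,
\]
where $\cG_q$ is the sum over the $q$-primary part $X_q$ of $\Lambda/d\Lambda$.

Let $q^n$ be the exact power of the prime $q$ dividing $m$. Non-degeneracy gives
$|\cG_q|=q^n$. We have $Q(\beta\xi)=\beta\bar\beta\,Q(\xi)$ for
$\beta\in\Z_q\otimes\cO_M$, and every unit of $\Z_q$ is a norm because
$q\nmid D$. So $\cG_q$ equals all its Galois conjugates, and $\cG_q=\pm q^n$. If
$q$ splits in $M$, then $X_q$ is a direct sum of two subgroups on which $Q$
vanishes, and summing over one of them first shows that $\cG_q>0$. If $q$ is
inert, the $(q+1)$-st roots of unity in $\Z_q\otimes\cO_M$ preserve $Q$ and act
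freely on $X_q\smallsetminus\{0\}$, so $\cG_q\equiv1\pmod{q+1}$ and
$\cG_q=(-q)^n$. In both cases $\cG_q=\left(\frac qD\right)^nq^n$. Since
$\left(\frac{-1}D\right)=-1$, we conclude that
$\kappa(\gamma)=\left(\frac mD\right)$.
\end{proof}

\subsection{Theta differentials}

For $v\in\wV_\R$ we define a row vector, and a holomorphic $1$-form on $\cH$, by
\[
R_v(Z)=\sum_{\eta\in x+\Lambda}\phi_v(\eta)\,\e(\eta^*Z\eta)\,\eta^*,
\qquad \omega_v=R_v(Z)\,\rd z .
\]

\begin{prop}\label{prop:forms}
The form $\omega_v$ is closed, and
$\gamma^*\omega_{\gamma v}=\varepsilon(\gamma)\,\omega_v$ for $\gamma\in\SU(L)$,
where $\gamma^*$ denotes pull-back.
\end{prop}

\begin{proof}
On $\cH$ we have $\eta^*Z\eta=\eta_1\eta^*z+\eta_2\eta^*y_0$. Each term of
$\omega_v$ is thus a function of $\eta^*z$ times $\rd(\eta^*z)$, hence is
closed.

For $v'=(y',x')\in\wV_\R$, the definitions give
\[
\e\left(-\tfrac12E(v,v')\right)\vartheta_{v+v'}(Z)=
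\sum_{\eta\in x+\Lambda}\phi_v(\eta)\,
\e\left((\eta+x')^*Z(\eta+x')-(\eta+\tfrac12x')\cdot y'\right).
\]
By \eqref{eq:theta}, applying $\gamma$ to $v$, $v'$ and $Z$ multiplies this
expression by $\kappa(\gamma)j$. The $\C$-linear part of its differential at
$v'=0$ is $2\pi i\,R_v(Z)(Zx'-y')$. Evaluating on the vectors $(y',0)$ we find
$R_{\gamma v}(Z')\,\alpha=\kappa(\gamma)\,j\,R_v(Z)$. Hence, by
\eqref{eq:alpha},
\[
\gamma^*\omega_{\gamma v}=R_{\gamma v}(Z')\,\rd Z'\,e_1
=\kappa(\gamma)\,R_v(Z)\,\rd Z\; j\,(cZ+d)^{-1}e_1 .
\]
As $\gamma$ fixes $v_0=(Ze_2,e_2)$, we have $(cZ+d)e_2=e_2$, and so
$j\,(cZ+d)^{-1}e_1\in e_1+\C e_2$. Since $\rd Z\,e_2=0$ on $\cH$, the right hand
side is $\kappa(\gamma)\omega_v$, and Proposition~\ref{prop:multiplier}
completes the proof.
\end{proof}

\subsection{Invariants attached to a flag}\label{ss:invariants}

Let $G=\SU(V_\ell)$ and $K=\SU(L_\ell)$, and let $K(n)\subset K$ be the
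principal congruence subgroup of level $\ell^n$. The center $\mu$ of $G$
consists of the cube roots of unity of norm $1$ in $M_\ell$. Put
\[
\Delta=\{\gamma\in\SU(L[1/\ell])\mid\varepsilon(\gamma)=1\}.
\]
Neither $G$ nor $\SU(V_\R)$ is compact, so $\Delta$ is dense in each of them by
strong approximation \cite[Thm.~7.12]{PR}.

Let $W$ be the space of closed holomorphic $1$-forms on $\cH$ which are
invariant under $\Delta\cap K(n)$ for some $n$. By density, the action
$\gamma\omega=(\gamma^{-1})^*\omega$ of $\Delta$ on $W$ extends uniquely to an
action of $G$ with open stabilizers. For $K'\subset G$ open and compact,
$W^{K'}$ consists of the forms invariant under $\Delta\cap K'$.

Given a full flag $\cF$ in $L_\ell$ and integers $N,s\geqslant1$, consider the
following condition on an automorphism $g$ of $L/\ell^sL$:
\begin{equation}\label{eq:condition}
g\text{ preserves }\cF\bmod\ell^s,\text{ and }g^N
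\text{ is trivial on its three graded pieces.}
\end{equation}
Let $K_s=K_s(\cF,N)$ be the open subgroup of $K$ defined by this condition.

\begin{thm}\label{thm:invariants}
For any $\cF$ and $N$, one has $\dim W^{K_s}\geqslant3$ when $s$ is large
enough.
\end{thm}

\begin{lemma}\label{lem:nonzero}
The space $W^\mu$ is non-zero, and no open subgroup of $G$ acts trivially on it.
\end{lemma}

\begin{proof}
For $v\in\wV$, extend $\phi_v$ by zero to a function on $M^2$. If
$v\in2\ell^{-n}\wL$, this function depends only on $v$ modulo $2\ell^n\wL$.
Hence the maps $v\mapsto\phi_v$ and $v\mapsto\omega_v$, restricted to
$2\wL[1/\ell]$, extend to locally constant maps on $\wV_\ell$, which we denote
by the same symbols. Proposition~\ref{prop:forms} shows that $\omega_v\in W$ and
$g\omega_v=\omega_{gv}$ for all $v\in\wV_\ell$ and $g\in K$.

Let $\psi$ be the character of $M_\ell$ which agrees with $t\mapsto\e(-\Tr t)$
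on $\delta^{-1}\cO_M[1/\ell]$. Recall the vector $u=(e_1,0)\in V$. The
hyperplane $u^\perp\subset\wV_\ell$ is stable under $\mu$ and is given by
$x_1=0$. For $v\in u^\perp$ and $t\in M_\ell$ we therefore have
$\phi_{v+tu}(\eta)=\psi(\bar\eta_1t)\,\phi_v(\eta)$. For $\beta\in M$, let
$\omega_{v,\beta}$ be the part of the series $\omega_v$ where $\eta_1=\beta$.

Suppose that $W^\mu=0$. Then for all such $v$ and $t$,
\[
0=\sum_{\zeta\in\mu}\zeta\,\omega_{v+tu}
=\sum_{\zeta\in\mu}\sum_{\beta\in M}\psi(\bar\beta\zeta t)\,
\omega_{\zeta v,\beta}.
\]
At each point of $\cH$ this is an absolutely convergent series of characters of
$t$. As $D\ne3$ we have $\mu\cap M=\{1\}$, so for $\beta\ne0$ the character
$\psi(\bar\beta t)$ appears only once. Averaging against its inverse over
$\ell^{-n}\cO$ and letting $n\to\infty$ gives $\omega_{v,\beta}=0$. For
$v=(y,0)$ this says that
\[
\sum_{\eta\in\Lambda,\ \eta_1=\beta}\e(-\eta\cdot y)\,\e(\eta^*Z\eta)\,\eta^*=0
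\]
for all $y\in2\Lambda^\vee[1/\ell]$, hence by continuity for all $y\in\C^2$. For
a suitable $\beta\neq0$ this Fourier series in $y$ has non-zero coefficients, a
contradiction.

An open normal subgroup of $G$ contains all unipotent elements, since these have
conjugates arbitrarily close to $1$, and the unipotent elements generate $G$. So
if the kernel of the action on $W^\mu$ were open, a non-zero form would be
invariant under $\Delta$, hence under $\SU(V_\R)$. This is impossible, as the
stabilizer of a point of $\cH$ fixes no non-zero cotangent vector.
\end{proof}

\begin{lemma}\label{lem:finite}
For every finite subgroup $F$ of $K$, one has $\dim W^F\geqslant3$.
\end{lemma}

\begin{proof}
We may assume that $\mu\subset F$. Let $\fk$ be the Lie algebra of the smooth
$\Z_\ell$-group scheme $\SU(L_\ell)$ and $\fk^\vee$ its $\Z_\ell$-dual. For
$n\geqslant m\geqslant1$ the group $K(n)/K(n+m)\simeq\fk/\ell^m\fk$ is abelian,
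with characters
\[
1+\ell^nY\longmapsto\e\left(X(Y)/\ell^m\right),\qquad
X\in\fk^\vee/\ell^m\fk^\vee .
\]
Say that $X\in\fk^\vee$ \emph{occurs modulo $\ell^m$} if, for some
$n\geqslant m$, this character of $K(n)$ has an eigenvector in $W^\mu$.
Restriction to $K(n+1)$ shows that $X$ then occurs modulo $\ell^{m-1}$.

By Lemma~\ref{lem:nonzero}, for every $m$ there is an $n\geqslant m$ such that
$K(n+m-1)$ acts non-trivially on the $K(n+m)$-invariants of $W^\mu$. So some
$X\notin\ell\fk^\vee$ occurs modulo $\ell^m$. As
$\fk^\vee\smallsetminus\ell\fk^\vee$ is compact, a single $X\ne0$ occurs modulo
$\ell^m$ for all $m$. Its $K$-conjugates occur too, with the same values of $n$.

The group $K$ is Zariski dense in the connected group $\SU(V_\ell)$, whose
coadjoint representation is irreducible with kernel $\mu$. The Zariski closure
of the orbit $KX$ is therefore irreducible, of positive dimension, and contained
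in no proper subspace. Hence infinitely many points of $KX$ are fixed by no
element of $F\smallsetminus\mu$. Choose three of them, $X_1,X_2,X_3$, in
different $F$-orbits, and choose $m$ so large that the elements $fX_i$, for
$f\in F/\mu$ and $1\leqslant i\leqslant3$, are distinct modulo $\ell^m$. Let
$w_i\in W^\mu$ be eigenvectors of one group $K(n)$ corresponding to the $X_i$.
The vectors $fw_i$ belong to distinct characters of $K(n)$, so the three sums
$\sum_{f\in F/\mu}fw_i\in W^F$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariants}]
The compact groups $K_s$ decrease, and their intersection $H$ consists of the
elements of $K$ which preserve $\cF$ and whose eigenvalues are $N$-th roots of
unity. Any open subgroup containing $H$ contains $K_s$ for large $s$, so it is
enough to show that $\dim W^H\geqslant3$.

The group $H$ preserves two mutually orthogonal lines of $V_\ell$, possibly
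equal: the line of $\cF$ and the orthogonal of its plane. If neither is
isotropic, then $H$ is diagonal in an orthogonal basis, hence finite, and
Lemma~\ref{lem:finite} applies.

Otherwise $H$ preserves an isotropic line. By self-duality, a primitive vector
on that line is the first member of a basis of $L_\ell$ with anti-diagonal Gram
matrix. In this basis $H$ is upper triangular, and the diagonal parts of its
elements form a finite subgroup $F$ of $K$. By Lemma~\ref{lem:finite} there is
an open subgroup $K'\supset F$ with $\dim W^{K'}\geqslant3$. Let
$t=\diag(\ell,1,\ell^{-1})\in G$. As $n\to\infty$, the conjugate $t^ngt^{-n}$
tends to the diagonal part of $g$, uniformly for $g\in H$. Thus
$t^nHt^{-n}\subset K'$ for large $n$, and then $t^{-n}W^{K'}\subset W^H$.
\end{proof}

\section{Moduli and Galois images of $3$-folds of Picard type}

We now turn to abelian varieties and collect the arithmetic consequences of a
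rational flag.

\subsection{Markings and moduli}\label{ss:moduli}

Let $A$ be of Picard type over $k$. The Riemann form on $\rH_1(A(\C),\Z)$ equals
$\Tr(h/\delta)$ for a unique hermitian form $h$, which is self-dual because the
polarization is principal. If $h$ is definite, then $A_\C$ is isogenous to the
cube of a CM elliptic curve. If not, we may assume that $h$ has signature
$(2,1)$, after composing the action of $\cO_M$ with complex conjugation if
necessary. This affects neither the flags nor $\varepsilon_{A,D}$.

Up to isometry there are finitely many self-dual lattices $L$ of signature
$(2,1)$. A \emph{marking} of $A$ by $L$ is an isometry
$L\simeq\rH_1(A(\C),\Z)$. It identifies $T_\ell A$ with $L_\ell$ and $A[n]$ with
$L/nL$. The character $\varepsilon_{A,D}$ is then obtained by applying
$\varepsilon$ to the Galois action on the spaces $L/\fp L\simeq A[\fp]$.

We use the standard description of the moduli space (see
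\cite[\S\S2--3]{KR}). For $n\geqslant3$, the $3$-folds of Picard type of
signature $(2,1)$ with an $\cO_M$-linear isomorphism $L/nL\simeq A[n]$ have a
quasi-projective fine moduli scheme $\cM_n$ over $k$, on which the finite group
$\Aut_{\cO_M}(L/nL)$ acts. The points whose level structure comes from a marking
form a connected component of $\cM_n(\C)$, the quotient of $\cH$ by the
principal congruence subgroup of level $n$ in $\rU(L)$. For a subgroup
$\Sigma\subset\Aut_{\cO_M}(L/nL)$, the image of this component in $\cM_n/\Sigma$
is the component
\begin{equation}\label{eq:component}
\Gamma_\Sigma\backslash\cH,\qquad\text{where }
\Gamma_\Sigma=\{\gamma\in\rU(L)\mid\gamma\bmod n\in\Sigma\}.
\end{equation}
A marked $A$ defines a point of $\cM_n$ over $k(A[n])$. If $k'/k$ is a finite
extension such that $\Gal_{k'}$ acts on $A[n]$ through $\Sigma$, then the image
of that point in $\cM_n/\Sigma$ is $k'$-rational.

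\subsection{Isogeny characters}

Only finitely many roots of unity have degree at most $6$ over $\Q_\ell$. From
now on $N$ denotes a fixed even integer divisible by all their orders.

\begin{lemma}\label{lem:hermite}
For every $s\geqslant1$ there is a finite extension $k'$ of $k$ with the
following property. If $A$ is of Picard type over $k$, and
$\chi:\Gal_k\to(\cO/\ell^{3s})^\times$ is the character of a graded piece of a
$k$-rational full flag in $A[\ell^{3s}]$, then $\chi^N\equiv1\pmod{\ell^s}$ on
$\Gal_{k'}$.
\end{lemma}

\begin{proof}
Let $\sigma$ lie in an inertia group at a finite place not dividing $\ell$. By
Grothendieck's monodromy theorem \cite[Appendix]{ST}, its eigenvalues on
$T_\ell A$ are roots of unity. Hence $(\sigma^N-1)^3=0$ on
$T_\ell A\simeq\cO^3$, so that $(\chi(\sigma)^N-1)^3\equiv0\pmod{\ell^{3s}}$ and
$\chi(\sigma)^N\equiv1\pmod{\ell^s}$. Thus $\chi^N\bmod\ell^s$ is unramified
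outside $\ell$. By Hermite's theorem there are only finitely many characters
$\Gal_k\to(\cO/\ell^s)^\times$ unramified outside $\ell$, and we let $k'$ be the
field they cut out.
\end{proof}

\subsection{Flags along curves}

By Faltings \cite{faltings1}, the rational Tate module of an abelian variety $A$
over a number field is a semi-simple Galois module, with commutant
$\End(A)\otimes\Q_\ell$.

\begin{lemma}\label{lem:CM}
Let $A$ be of Picard type over $k$. If an open subgroup of $\Gal_k$ preserves a
full flag in $T_\ell A$, then $A$ is of CM type.
\end{lemma}

\begin{proof}
We may assume that the subgroup is $\Gal_k$. Its commutator subgroup is normal
and acts unipotently, hence trivially by semi-simplicity. The image of $\Gal_k$
therefore spans a commutative semi-simple $\Q_\ell$-algebra, whose commutant
$\End(A)\otimes\Q_\ell$ contains a commutative semi-simple algebra of dimension
$6$. The same then holds for $\End(A)\otimes\Q$.
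\end{proof}

The theorem of Cadoret and Tamagawa \cite[Thm.~1.1]{CT2}, which applies to Tate
modules by \cite{CT1}, reads as follows. Consider an abelian scheme over a
smooth geometrically connected curve $C$ over $k$, and let $\Pi$ be the image of
$\pi_1(C)$ acting on its $\ell$-adic Tate module. For each $d$ there is a $B$
such that, for all but finitely many closed points $x\in C$ of degree at most
$d$, the image of $\Gal_{k(x)}$ has index at most $B$ in $\Pi$.

\begin{prop}\label{prop:curves}
Fix $L$ and $n\geqslant3$. For infinitely many $r$, let $A_r$ be a $3$-fold of
Picard type over $k$, marked by $L$, with a $k$-rational full flag in
$A_r[\ell^r]$. If the corresponding points $x_r$ lie in a closed subset of
$\cM_n$ of dimension at most $1$, then some $A_r$ is of CM type.
\end{prop}

\begin{proof}
Enlarge $k$ and pass to a subsequence. We may then assume that the $x_r$ are
either all equal to one $k$-rational point $C$, or are distinct closed points of
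a smooth geometrically connected curve $C\subset\cM_n$. Let $T\simeq\cO^3$ be
the Tate module of the universal family over $C$, and let $\Pi$ be the image of
$\pi_1(C)$ in $\Aut_\cO(T)$.

The fields $k_r=k(A_r[n])$ have bounded degree over $k$. The point
$x_r\in C(k_r)$ provides an isomorphism $T_\ell A_r\simeq T$ under which the
image of $\Gal_{k_r}$ is a subgroup $\Pi_r$ of $\Pi$. After discarding finitely
many $r$, the indices $[\Pi:\Pi_r]$ are at most some $B$. This is clear if $C$
is a point, and follows from the theorem just quoted if $C$ is a curve.

The compact $\ell$-adic Lie group $\Pi$ is topologically finitely generated, so
the intersection $\Pi'$ of its open subgroups of index at most $B$ is open. As
$\Pi'\subset\Pi_r$, it preserves a full flag modulo $\ell^r$ for arbitrarily
large $r$. The space of full flags in $T$ being compact, $\Pi'$ preserves one of
them, and Lemma~\ref{lem:CM} applies to $A_r$.
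\end{proof}

\section{Rational points and uniformity}

For an open compact subgroup $K'$ of $G$ we put
$Y_{K'}=(\Delta\cap K')\backslash\cH$. By its irregularity we mean that of any
smooth projective model.

\subsection{A lemma on differentials at the cusps}

\begin{lemma}\label{lem:cusps}
The irregularity of $Y_{K'}$ is at least $\dim W^{K'}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a neat subgroup of finite index in $\Delta\cap K'$. Recall the
toroidal compactification $X$ of $\Gamma\backslash\cH$ (see
\cite[Ch.~4]{holzapfel}). It is a smooth projective surface, obtained by adding
at each cusp an elliptic curve whose normal bundle $\mathcal N$ has negative
degree. The stabilizer $\Gamma_\infty$ of the cusp is a lattice in a Heisenberg
group. In suitable Siegel coordinates $(\tau,w)$ its center is generated by
$\tau\mapsto\tau+1$, and $q=\e(\tau)$ and $w$ are local coordinates on $X$, the
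elliptic curve being given by $q=0$.

Write $\omega\in W^{K'}$ as $\rd f$, with $f$ holomorphic on $\cH$. The
homomorphism $\gamma\mapsto f\circ\gamma-f$ from $\Gamma_\infty$ to $\C$
vanishes on the center, in which the commutator subgroup has finite index. Hence
$f=\sum_{n\in\Z}f_n(w)q^n$. An element of $\Gamma_\infty$ translates $w$ and
multiplies $q$ by a function of $w$, so each term with $n\ne0$ is invariant and
defines a section of $\mathcal N^{-n}$. For $n<0$ this bundle has negative
degree, whence $f_n=0$. Thus $\omega$ is regular on $X$.

Being invariant under $\Delta\cap K'$, the form $\omega$ comes from a rational
$1$-form on a smooth projective model of $Y_{K'}$. That form is a constant
multiple of the trace of $\omega$, so it is regular as well.
\end{proof}

\subsection{Non-density of rational points}

By a second theorem of Faltings \cite{faltings2}, a geometrically irreducible
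closed subvariety of an abelian variety over a number field is a translate of an
abelian subvariety as soon as its rational points are Zariski dense.

\begin{cor}\label{cor:nondense}
Let $\cF$ be a full flag in $L_\ell$ and $K_s=K_s(\cF,N)$. For $s$ large enough,
no model of $Y_{K_s}$ over a number field has a Zariski dense set of rational
points.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:invariants} and Lemma~\ref{lem:cusps}, for large $s$ the
Albanese variety of a smooth projective model of $Y_{K_s}$ has dimension at
least $3$. Suppose that the rational points are dense, and use one of them to
define the Albanese map. Its image has dense rational points, contains the
origin and generates the Albanese variety. By Faltings' theorem the map is then
surjective, which is impossible for a surface.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

Suppose that for every $r$ there is a non-CM $3$-fold $A_r$ of Picard type over
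$k$, with $\varepsilon_{A_r,D}=1$ and with a $k$-rational full flag in
$A_r[\ell^r]$. By \S\ref{ss:moduli}, after passing to a subsequence we may mark
all the $A_r$ by the same lattice $L$. Their flags are then reductions of full
flags $\cF_r$ in $L_\ell$, and by compactness we may assume that the $\cF_r$
converge to a full flag $\cF$.

Choose $s$ as in Corollary~\ref{cor:nondense}, and then $k'$ as in
Lemma~\ref{lem:hermite}. After discarding finitely many terms, we have
$r\geqslant3s$ and $\cF_r\equiv\cF\pmod{\ell^s}$.

Put $n=D\ell^s$. Let $\Sigma$ be the group of those $g\in\Aut_{\cO_M}(L/nL)$
which satisfy \eqref{eq:condition} modulo $\ell^s$, are orthogonal similitudes
modulo each $\fp\mid D$, and have $\varepsilon(g)=1$. Since
$\cO_M^\times=\{\pm1\}$ we have $\rU(L)=\pm\SU(L)$, and $-1\in\Sigma$ because
$N$ is even. Hence $\Gamma_\Sigma=\pm(\Delta\cap K_s)$, and the component
\eqref{eq:component} of $\cM_n/\Sigma$ is $Y_{K_s}$.

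By Lemma~\ref{lem:hermite} and the hypothesis $\varepsilon_{A_r,D}=1$, the group
$\Gal_{k'}$ acts on $A_r[n]$ through $\Sigma$. The points $x_r\in\cM_n$ defined
by the $A_r$ therefore map to $k'$-rational points of $\cM_n/\Sigma$ lying on
$Y_{K_s}$. In particular this component is defined over $k'$, and by
Corollary~\ref{cor:nondense} these points are not Zariski dense in it. As
$\cM_n\to\cM_n/\Sigma$ is finite, the $x_r$ lie in a closed subset of dimension
at most $1$. By Proposition~\ref{prop:curves} some $A_r$ is of CM type, and this
contradiction proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{CT1} A.~Cadoret and A.~Tamagawa, \emph{A uniform open image theorem for
$\ell$-adic representations, I}, Duke Math. J., 161 (2012), pp.~2605--2634.

\bibitem{CT2} A.~Cadoret and A.~Tamagawa, \emph{A uniform open image theorem for
$\ell$-adic representations, II}, Duke Math. J., 162 (2013), pp.~2301--2344.

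\bibitem{CR} D.~M. Cohen and H.~L. Resnikoff, \emph{Hermitian quadratic forms
and Hermitian modular forms}, Pacific J. Math., 76 (1978), pp.~329--337.

\bibitem{DR1} M.~Dimitrov and D.~Ramakrishnan, \emph{Arithmetic quotients of the
complex ball and a conjecture of Lang}, Doc. Math., 20 (2015), pp.~1185--1205.

\bibitem{DR2} M.~Dimitrov and D.~Ramakrishnan, \emph{Uniform irreducibility of
Galois action on the $\ell$-primary part of Abelian $3$-folds of Picard type},
arXiv:2511.04609 (2025).

\bibitem{eichler} M.~Eichler, \emph{Introduction to the Theory of Algebraic
Numbers and Functions}, Academic Press, 1966.

\bibitem{faltings1} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent. Math., 73 (1983), pp.~349--366.

\bibitem{faltings2} G.~Faltings, \emph{The general case of S.~Lang's
conjecture}, in Barsotti Symposium in Algebraic Geometry, Academic Press, 1994,
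pp.~175--182.

\bibitem{SGA7} A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie},
SGA~7~I, Exp.~IX, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{holzapfel} R.-P. Holzapfel, \emph{Ball and Surface Arithmetics},
Vieweg, 1998.

\bibitem{howe} R.~Howe, \emph{Kirillov theory for compact $p$-adic groups},
Pacific J. Math., 73 (1977), pp.~365--381.

\bibitem{JSX} Z.~Ji, J.~Song and J.~Xie, \emph{A geometric approach to the
uniform boundedness of $\ell$-primary torsion points}, arXiv:2601.15089 (2026).

\bibitem{kazhdan} D.~Kazhdan, \emph{Some applications of the Weil
representation}, J. Analyse Math., 32 (1977), pp.~235--248.

\bibitem{KR} S.~Kudla and M.~Rapoport, \emph{Special cycles on unitary Shimura
varieties II: global theory}, J. Reine Angew. Math., 697 (2014), pp.~91--157.

\bibitem{manin} Yu.~I. Manin, \emph{The $p$-torsion of elliptic curves is
uniformly bounded}, Izv. Akad. Nauk SSSR Ser. Mat., 33 (1969), pp.~459--465.

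\bibitem{mazur} B.~Mazur, \emph{Rational isogenies of prime degree}, Invent.
Math., 44 (1978), pp.~129--162.

\bibitem{mumford} D.~Mumford, \emph{Tata Lectures on Theta I}, Birkh\"auser,
1983.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number
Theory}, Academic Press, 1994.

\bibitem{serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points
d'ordre fini des courbes elliptiques}, Invent. Math., 15 (1972), pp.~259--331.

\bibitem{ST} J.-P. Serre and J.~Tate, \emph{Good reduction of abelian
varieties}, Ann. of Math., 88 (1968), pp.~492--517.

\bibitem{shimura} G.~Shimura, \emph{Automorphic forms and the periods of abelian
varieties}, J. Math. Soc. Japan, 31 (1979), pp.~561--592.

\bibitem{turcas} G.~C. Turcas, \emph{On Serre's uniformity question and the
Bombieri--Lang conjecture}, arXiv:2612.13015 (2026).

\end{thebibliography}

\end{document}
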